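\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem*{COROLLARY}{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand\blam{{\boldsymbol\lambda}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\bnu{{\boldsymbol\nu}}
\newcommand\bsig{{\boldsymbol\sigma}}
\newcommand\btau{{\boldsymbol\tau}}
\newcommand\charge{{\boldsymbol\kappa}}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R[1][n]{\mathscr R^\Lambda_{#1}}
\newcommand\E{\mathscr E}
\newcommand\cO{\mathcal O}
\newcommand\sh[1]{\langle#1\rangle}
\DeclareMathOperator\Ext{Ext}
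\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\Cone{Cone}
\renewcommand\theenumi{\alph{enumi}}

\title{Extensions between Specht modules in level two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute all of the extension groups between the graded Specht modules in the
core blocks of the level two cyclotomic quiver Hecke algebras of type~$A$. For
the linear quiver this covers every block. The answer is a cancellation-free
formula in terms of a lattice path, and it does not depend on the field.
\end{abstract}

\maketitle

\section{Introduction}
The Specht modules of a cyclotomic Hecke algebra have explicit bases and
presentations, yet their homological algebra is poorly understood. Lyle and
Mathas~\cite{LM} single out the calculation of the groups
$\Ext^k(S^\blam,S^\bmu)$ as a central open problem, and they construct non-zero
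elements when $k=0$. Their construction has since been generalised by Forsberg
Conde~\cite{FC}. For $k>0$ there is a further difficulty: a non-semisimple block
has infinite global dimension, so there are infinitely many groups to compute.

This paper solves the problem in level two, which is the case of the
Iwahori--Hecke algebras of type~$B$, whenever the Hecke parameter is not a root
of unity. At roots of unity we solve it for all core blocks. There is no
restriction on the pair of Specht modules, the cohomological degree, the weight
of the block or the characteristic of the field. We do not treat higher levels,
or blocks which are not core blocks.

To state the result, let $\R$ be the cyclotomic quiver Hecke algebra over a
field~$K$ for the quiver with vertex set $\Z/e\Z$, where $e\in\{0,2,3,\dots\}$,
and the weight $\Lambda=\Lambda_{\kappa_1}+\Lambda_{\kappa_2}$. It has a graded
Specht module $S^\blam$ for each bipartition $\blam$ of~$n$. Set
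\[
P(\blam,\bmu)=\sum_{k\ge0}\sum_{d\in\Z}
   \dim\Ext^k_{\R}(S^\blam\sh d,S^\bmu)\,x^kq^d
\qquad\text{and}\qquad z=xq^{-1}.
\]
A \textbf{core block} is a block in which both components of every bipartition
are $e$-cores. If $e=0$ then every block is a core block. As we recall in
\S\ref{S:Words}, the bipartitions in a core block are naturally labelled by the
words in the letters $1$ and $2$ in which one letter occurs $w$ times and the
other occurs $w+h$ times. Here $w\ge0$ is the weight of the block and $h\ge0$.

Two such words $\blam$ and $\bmu$ determine a lattice path. Its $j$th step is
\textbf{up} if the $j$th letters of $\blam$ and $\bmu$ are $1$ and $2$,
respectively, \textbf{down} if they are $2$ and~$1$, and \textbf{flat} if they
are equal. Let $H_j$ be the height of the path after $j$ steps, measured from
its lowest point. Let $c=H_0$ be the initial height, let $U$ be the set of up
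steps, and let $f$ be the sum of the heights of the flat steps.

\begin{MainTheorem}
Suppose that $\blam$ and $\bmu$ belong to the same core block. Then, over any
field,
\[
P(\blam,\bmu)=z^{hc+f}q^{-2c}\sum_{J\subseteq U}q^{|J|}R_{w-|J|}
     \prod_{j\in U\setminus J}z^{2H_j-1},
\]
where
\[
R_r=\prod_{i=h+1}^{h+r}\frac{1+z^{2i-1}q^{-1}}{1-z^{2i}q^{-2}}.
\]
\end{MainTheorem}

In particular, $P(\blam,\blam)=R_w$ for every $\blam$ in the block. The
isomorphism theorem of Brundan and Kleshchev~\cite{BK:iso} transfers the formula
to the ungraded Specht modules $\underline S^\blam$ of the corresponding
degenerate or non-degenerate Hecke algebra~$\mathscr H^\Lambda_n$.

\begin{COROLLARY}
Suppose that $\blam$ and $\bmu$ belong to the same core block of
$\mathscr H^\Lambda_n$. Then
$\dim\Ext^k_{\mathscr H^\Lambda_n}(\underline S^\blam,\underline S^\bmu)$ is the
coefficient of $x^k$ in the series above, evaluated at $q=1$.
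\end{COROLLARY}

The blocks that we consider are Morita equivalent to Khovanov's arc algebras,
and over $\C$ they are quotients of a maximal parabolic category~$\cO$;
see~\cite{BS,BDDHMS:faithful}. In that category the extensions between Verma
modules were computed by Shelton~\cite{Shelton}, whose recursion was solved by
Biagioli~\cite{Biagioli}; see also~\cite{KS}. Bowman, De Visscher,
Dell'Arciprete, Hazi, Muth and Stroppel~\cite{BDDHMS:faithful} proved that the
extensions between Specht modules agree with those in the quasi-hereditary cover
when $k<h$. The same authors~\cite{BDDHMS:quiver} found the $\Ext$-quivers of
the arc algebras. The cover has finite global dimension, so for $w>0$ the two
theories must differ in large degrees. We will see that, for the Hecke algebra,
the extension groups between \emph{any} two Specht modules in a block of weight
$w>0$ grow on average like $k^{w-1}$.

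The proof has three steps. Shelton's exact sequences have analogues for Specht
modules, but here they give no information about $P(\blam,\blam)$, and they do
not reduce a general pair to a known case. The first step overcomes this by
showing that a certain derived autoequivalence of the block permutes the Specht
modules, up to shift, by rotating their words (Theorem~\ref{T:Rotation}). In
weight one this is a form of Green's walk around the Brauer tree~\cite{Green}.
Rotation closes the recursion, and shows that our formula is an upper bound over
every field. The second step uses a one-parameter deformation of the Hecke
algebra to show that, over~$\C$, the bound is attained when $\blam=\bmu$
(Theorem~\ref{T:Self}). The third step shows that, after a rotation, all
extensions are generated by self-extensions and by classes coming from
category~$\cO$ (Theorem~\ref{T:Generation}). This is where we use Shelton's
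theorem. It follows that the bound is always attained over~$\C$, and then over
every field by semicontinuity.

\section{Cyclotomic quiver Hecke algebras and Specht modules}
This section fixes notation, states the results that we quote, and reduces the
Main Theorem to a convenient family of blocks.

\subsection{Graded modules and extensions}
Modules are finite dimensional graded right modules, and $M\sh d$ is $M$ with
its grading shifted up by~$d$. We use $\Hom$ and $\Ext$ for the category of
graded modules with degree preserving maps, and $[k]$ for the shift in the
bounded derived category. Set
\[
\E(\blam,\bmu)=\bigoplus_{k,d}\Ext^k(S^\blam\sh d,S^\bmu)
\qquad\text{and}\qquad \E(\blam)=\E(\blam,\blam).
\]
Then $\E(\blam,\bmu)$ is the sum of the ungraded extension groups, and it is a
right $\E(\blam)$-module under composition. The \textbf{degree} of an element of
$\E(\blam,\bmu)$ will always mean its cohomological degree~$k$. Replacing
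$S^\bmu$ by $S^\bmu\sh a[b]$ multiplies $P(\blam,\bmu)$ by $q^ax^{-b}$, and
shifting $S^\blam$ has the inverse effect. Inequalities between series are meant
coefficient by coefficient.

\subsection{Induction and restriction}\label{S:Functors}
We take the definitions of $\R$ and $S^\blam$ from \cite[\S2]{LM},
following~\cite{BKW,KMR}. The Specht modules depend on the bicharge
$\charge=(\kappa_1,\kappa_2)\in\Z^2$, and the node $(l,r,s)$ has residue
$\kappa_l-r+s\pmod e$. We have $\R=\bigoplus_\alpha\R[\alpha]$, where the block
$\R[\alpha]$ contains the Specht modules with residue content~$\alpha$.

Let $E_i$ be the $i$-restriction functor and let its left adjoint $F_i$ be the
$i$-induction functor. We need the following facts from~\cite{KK,Kashiwara}.
\begin{enumerate}
\item[(F1)] The functors $E_i$ and $F_i$ are exact. On each block the right
adjoint of $E_i$ is a shift of~$F_i$.
\item[(F2)] If $i\ne j$ then $F_iE_j\cong E_jF_i$ up to shift. If, in addition,
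$j\ne i\pm1$ then $E_iE_j\cong E_jE_i$ and $F_iF_j\cong F_jF_i$, and the
isomorphism $F_iE_j\cong E_jF_i$ is obtained from the last one by adjunction.
\item[(F3)] If $E_i$ kills all $\R[\alpha]$-modules and
$(\Lambda-\alpha,\alpha_i)=2$ then $E_iF_i\cong\Id\oplus\Id\sh2$ on these
modules, where the first summand is the image of the unit.
\end{enumerate}
In the situation of~(F3), taking right adjoints shows that the shift in~(F1)
gives~$F_i\sh{-2}$. Let $M^\circledast$ be the graded contragredient dual
of~$M$. Duality commutes with~$E_i$, and each simple module is self-dual up to
shift~\cite{BK:decomp}.

\subsection{Core blocks and words}\label{S:Words}
For a bipartition $\blam=(\lambda^{(1)}|\lambda^{(2)})$ and $l=1,2$ let
\[
B_l=\{\kappa_l+\lambda^{(l)}_r-r+1\mid r\ge1\},
\]
and let $X$ be the symmetric difference of $B_1$ and~$B_2$. Adding an $i$-node
to $\lambda^{(l)}$ replaces an element $b\equiv i$ of $B_l$ with $b+1$. The
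\textbf{word} of $\blam$ is obtained by reading $X$ in increasing order and
writing the letter $l$ for each element of~$B_l$.

By \cite[Theorem~3.1]{Fayers}, given a core block we may change $\charge$ by
multiples of~$e$ so that, for every $\blam$ in the block, the elements of $X$
are distinct modulo~$e$. We always make such a choice. Then $B_1\cap B_2$ and
$X$ depend only on the block, and taking words is a bijection from the
bipartitions in the block to the rearrangements of a fixed word. These words are
essentially the sign sequences of~\cite{Lyle}. We identify $\blam$ with its
word. The rarer letter occurs $w$ times and $h=|\kappa_1-\kappa_2|$. Throughout
we set
\[
m=w+h\qquad\text{and}\qquad N=m+w=|X|.
\]

\begin{Example}
Let $e=0$ and $\charge=(3,2)$. The bipartitions $\blam=(\emptyset|3,3)$ and
$\bmu=(2,2,2|\emptyset)$ have words $11122$ and $22111$, so $w=2$ and $h=1$.
Their path has heights $0,1,2,2,1,0$. Hence $c=0$, $f=2$ and
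\[
P(\blam,\bmu)=z^2\big(z^4R_2+q(z+z^3)R_1+q^2\big).
\]
At $q=1$ this series is $x^2+x^3+x^5+2x^6+x^7+x^8+2x^9+\cdots$. The path of
$(\bmu,\blam)$ has heights $2,1,0,0,1,2$, so
$P(\bmu,\blam)=q^{-4}P(\blam,\bmu)$.\hfill$\Diamond$
\end{Example}

Call a core block an \textbf{interval block} if $X$ is an interval and
$B_1\cap B_2$ consists of all of the integers below~$X$.

\begin{Lemma}\label{L:Scopes}
Every core block is graded Morita equivalent to an interval block with $e=0$, by
an equivalence which sends each Specht module to the Specht module with the same
word.
\end{Lemma}

\begin{proof}
This is a standard application of Scopes equivalences; compare
\cite{Webster,BDDHMS:faithful}. Let $\phi(b)$ be the number of the sets
$B_1,B_2$ which contain~$b$. If $e>0$ then, along each residue class, $\phi$ is
weakly decreasing and takes the value $1$ at most once. Suppose that
$\phi(b)<\phi(b+1)$ and let $i$ be the residue of~$b$. Then every $\blam$ in the
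block has no addable $i$-nodes and the same number $k>0$ of removable $i$-nodes.
Removing them gives a bipartition $\bnu$ in a core block, and $\bnu$ has the
same word as~$\blam$. The divided power $E_i^{(k)}$ is a Morita equivalence by
\cite[Theorem~6.4]{CR}. By \cite[Theorem~4.11]{BKW}, $E_i^kS^\blam$ is filtered
by $k!$ shifted copies of~$S^\bnu$, with shifts independent of~$\blam$. The
generators $y_{n-k+1},\dots,y_n$ of $\R$ kill the top quotient, so
$E_i^{(k)}S^\blam$ maps onto it. Comparing dimensions,
$E_i^{(k)}S^\blam\cong S^\bnu$ up to a shift which is independent of~$\blam$.

Repeating this, we may assume that $\phi$ is weakly decreasing on~$\Z$, so we
have an interval block. After a translation $X=\{1,\dots,N\}$. Then only the
residues $1,\dots,N-1$ occur. If $e>0$ then $N\le e$, so the presentations of
the block and of its Specht modules are the same as they are for $e=0$.
\end{proof}

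\emph{From now on we assume that $e=0$.} When $k=1$ in the last proof, the
equivalence is $E_i$, with no shift, and its inverse is~$F_i$.

\subsection{Branching and duality}\label{S:Branching}
Suppose that $i,i+1\in X$. We write $\blam^-$ and $\blam^+$ for two words which
have the letters $12$ and $21$, respectively, at $i,i+1$, and which agree
elsewhere. Each has a unique removable $i$-node, and removing it gives the same
bipartition~$\blam'$. The word of $\blam'$ is obtained by deleting these two
letters, so $\blam'$ has weight $w-1$ and the same value of~$h$. The graded
branching rules \cite[Theorem~4.11]{BKW} and \cite{HM:induction} say that
\begin{equation}\label{E:Restrict}
E_iS^{\blam^-}\cong S^{\blam'},\qquad E_iS^{\blam^+}\cong S^{\blam'}\sh1,
\end{equation}
that $E_iS^\blam=0$ if $\blam$ has equal letters at $i,i+1$, and that there is
an exact sequence
\begin{equation}\label{E:Induce}
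0\longrightarrow S^{\blam^+}\sh1\longrightarrow F_iS^{\blam'}
 \longrightarrow S^{\blam^-}\longrightarrow0 .
\end{equation}
Let $\epsilon\in\E(\blam^-,\blam^+)$ be the class of~\eqref{E:Induce}. Note that
(F3) applies to the block of~$\blam'$.

Let $\bar S^{\bar\blam}$ be the Specht module for the bicharge
$(\kappa_2,\kappa_1)$ and the bipartition
$\bar\blam=(\lambda^{(2)}|\lambda^{(1)})$, whose word is obtained from $\blam$
by interchanging the letters. Then
\begin{equation}\label{E:Dual}
(S^\blam)^\circledast\cong\bar S^{\bar\blam}\sh{-w}.
\end{equation}
Indeed, up to shift, $S^\blam$ is the induction product of two level one Specht
modules \cite[Theorem~8.2]{KMR}. These are self-dual because $e=0$, and duality
reverses induction products \cite[Theorem~2.2]{LV}. The shift follows
from~\eqref{E:Restrict} by induction on~$w$.

The pairs $(\blam,\bmu)$ and $(\bar\bmu,\bar\blam)$ have the same path. So,
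by~\eqref{E:Dual}, \emph{we may and do assume that $\kappa_1\ge\kappa_2$}. The
letter $1$ now occurs $m$ times and the letter $2$ occurs $w$ times. In an
interval block we number the elements of $X$ as $1,\dots,N$, and we number the
functors $E_i$ and $F_i$ accordingly. If $w=0$ then an interval block is the
field~$K$, and the Main Theorem is trivial.

\begin{Lemma}\label{L:Simple}
Let $S$ be the Specht module with word $2^a1^m2^b$, where $a+b=w$. Then $S$ is
absolutely simple and $S^\circledast\cong S\sh{-2a}$.
\end{Lemma}

\begin{proof}
We work in an interval block and argue by induction on~$w$, the case $w=0$ being
clear. If $w>0$ then no composition factor of $S$ is killed by all of the~$E_i$.
Now $E_iS\ne0$ only for $i=a$, if $a>0$, and for $i=a+m$, if $b>0$. In these
cases $E_iS$ is simple by induction. So $S$ is simple if $ab=0$.

If $ab\ne0$ then $m\ge2$ and $E_aE_{a+m}S\ne0$. Let $D$ be the unique
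composition factor with $E_{a+m}D\ne0$. Since $E_a$ and $E_{a+m}$ commute,
$E_aD\ne0$. Any other composition factor would be killed by all of the~$E_i$, so
$S=D$. This argument applies over every field. Finally, $S$ is self-dual up to
shift, and the shift is determined by~\eqref{E:Restrict} and induction.
\end{proof}

\section{Extensions between Specht modules}
We now prove the Main Theorem. The first three subsections work over an
arbitrary field and establish the upper bound. The next two show that it is
attained.

\subsection{Twisting functors}
For a block with $i,i+1\in X$ define
\[
T_i=\Cone(F_iE_i\longrightarrow\Id),
\]
where the map is the counit. As $E_i^2=0$ on this block, $T_i$ is the Rickard
complex of \cite[Theorem~6.4]{CR}, so it is an autoequivalence of the bounded
derived category. Its inverse is its right adjoint
$\Cone(\Id\to F_iE_i\sh{-2})[-1]$, where the map is the unit.

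\begin{Lemma}\label{L:Twist}
Every ungraded endomorphism of a Specht module is a scalar. Moreover,
\[
T_iS^{\blam^-}\cong S^{\blam^+}\sh1[1]\qquad\text{and}\qquad
T_i(S^{\blam^+})^\circledast\cong(S^{\blam^-})^\circledast\sh1[1].
\]
If $\blam$ has equal letters at $i,i+1$ then $T_i$ fixes $S^\blam$ and
$(S^\blam)^\circledast$.
\end{Lemma}

\begin{proof}
The last claim is clear. By induction on $w$, the endomorphisms of $S^{\blam'}$
are scalars. The surjection in~\eqref{E:Induce} is adjoint to a non-zero map
$S^{\blam'}\to E_iS^{\blam^-}$, which is therefore an isomorphism. So this
surjection can be identified with the counit, which gives the first formula. The
second follows in the same way using~\eqref{E:Dual}. Consequently, every Specht
module in an interval block is the image of $S^{1^m2^w}$ under a derived
equivalence. The first claim now follows from Lemmas~\ref{L:Scopes}
and~\ref{L:Simple}.
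\end{proof}

In particular, for fixed $h$, the series $P_w=P(\blam,\blam)$ depends only
on~$w$. The natural transformation $\Id\to T_i$, evaluated at $S^{\blam^-}$, is
a non-zero multiple of~$\epsilon$. As $T_i$ induces an isomorphism
$\E(\blam^-)\cong\E(\blam^+)$, naturality gives
\begin{equation}\label{E:Commute}
\E(\blam^+)\circ\epsilon=\epsilon\circ\E(\blam^-).
\end{equation}

The next lemma gives the analogues of the sequences used in~\cite{Shelton}.

\begin{Lemma}\label{L:Sequences}
Suppose that $i,i+1\in X$.
\begin{enumerate}
\item If $\blam$ has equal letters at $i,i+1$ then composition with $\epsilon$
gives isomorphisms $\E(\blam,\bmu^-)\to\E(\blam,\bmu^+)$ and
$\E(\bmu^+,\blam)\to\E(\bmu^-,\blam)$. Hence
\[
P(\blam,\bmu^+)=zP(\blam,\bmu^-)\qquad\text{and}\qquad
P(\bmu^-,\blam)=zP(\bmu^+,\blam).
\]
\item If $\blam=\blam^\pm$ then there is a long exact sequence of right
$\E(\blam)$-modules
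\[
\cdots\to\E(\blam,\bmu^-)\xrightarrow{\ \epsilon\ }\E(\blam,\bmu^+)
\xrightarrow{\ E_i\ }\E(\blam',\bmu')\to\E(\blam,\bmu^-)\to\cdots,
\]
in which only $\epsilon$ changes the degree. Hence
\begin{align}
P(\blam^-,\bmu^+)&\le qP(\blam',\bmu')+zP(\blam^-,\bmu^-),\label{E:Peak}\\
P(\blam^+,\bmu^+)&\le P(\blam',\bmu')+zP(\blam^+,\bmu^-),\label{E:Valley}
\end{align}
with equality if the corresponding map $E_i$ is surjective.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take the long exact sequences arising from~\eqref{E:Induce} for~$\bmu$, and
use~(F1). In~(a) the terms involving $F_iS^{\bmu'}$ vanish. In~(b), the
injection in~\eqref{E:Induce} is adjoint to a non-zero endomorphism
of~$S^{\bmu'}$, so it can be identified with the unit. Therefore, the map that
it induces is given by applying~$E_i$. The powers of $q$ come
from~\eqref{E:Restrict}.
\end{proof}

The braid relations for functors of this kind are well known; see, for example,
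\cite{CK,ST}. We include the usual argument, to make it clear that it works over
every field.

\begin{Lemma}\label{L:Braid}
Let $M$ be a complex of modules in an interval block and let $1\le i,j<N$. Then
$T_iT_jM\cong T_jT_iM$ if $|i-j|>1$, and $T_iT_jT_iM\cong T_jT_iT_jM$ if
$|i-j|=1$.
\end{Lemma}

\begin{proof}
Suppose that $\Theta$ and $\Psi$ are derived equivalences such that
$\Theta F_i\cong F_l\Psi$. Taking right adjoints gives an isomorphism
$\Theta F_iE_i\Theta^{-1}\cong F_lE_l$ which is compatible with the counits.
Hence $\Theta T_iM\cong T_l\Theta M$. If $|i-j|>1$ then $T_jF_i\cong F_iT_j$
by~(F2), so the first relation follows.

Let $|i-j|=1$. It is now enough to prove that $T_iT_jF_i\cong F_j\Phi[1]$ for
some equivalence~$\Phi$. Take $\Phi=E_jF_i$. By~(F2), $\Phi$ is a shift of
$F_iE_j$, which is a composite of two of the equivalences from the proof of
Lemma~\ref{L:Scopes}. The inverse of $\Phi$ is its right adjoint
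$E_iF_j\sh{-2}$, so $E_iF_j\Phi\cong\Id\sh2$. Therefore,
\[
T_jF_i=\Cone(F_j\Phi\xrightarrow{\ a\ }F_i)\qquad\text{and}\qquad
T_i^{-1}F_j\Phi[1]\cong\Cone(F_j\Phi\xrightarrow{\ b\ }F_i),
\]
where $a$ is a counit and $b$ is a unit. The natural transformations
$F_j\Phi\to F_i$ form a module over the centre of the source block. The two
adjunctions identify this module with the natural transformations $\Phi\to\Phi$,
and with the natural transformations $E_iF_j\Phi\to\Id\sh2$. Under the first
identification $a$ is an isomorphism, and under the second so is~$b$. Hence the
module is free of rank one and each of $a$ and $b$ generates it. So $a$ and $b$
differ by an invertible central element, and their cones are isomorphic.
\end{proof}

\subsection{Rotating Specht modules}
Fix an interval block of weight $w>0$ and define
\[
\rho=T_{N-1}\cdots T_2T_1 .
\]
Lemma~\ref{L:Twist} computes $\rho S^\blam$ when $\blam$ starts with the
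letter~$1$. It does not apply when $\blam$ starts with~$2$, because
$T_iS^{\blam^+}$ need not be a shift of a Specht module. Nevertheless, we obtain
a Specht module once all of the twists have been applied.

\begin{Theorem}\label{T:Rotation}
For all words $1v$ and $2v'$ in the block,
\[
\rho S^{1v}\cong S^{v1}\sh w[w]\qquad\text{and}\qquad
\rho S^{2v'}\cong S^{v'2}\sh{m+2}[m].
\]
\end{Theorem}

\begin{proof}
The first formula follows from Lemma~\ref{L:Twist}, since the initial $1$ moves
past $w$ letters~$2$. In the same way,
$\rho(S^{2v'})^\circledast\cong(S^{v'2})^\circledast\sh m[m]$. Now take
$v'=2^{w-1}1^m$. By Lemma~\ref{L:Simple},
\[
S^{2v'}\cong(S^{2v'})^\circledast\sh{2w}\qquad\text{and}\qquad
(S^{v'2})^\circledast\cong S^{v'2}\sh{2-2w}.
\]
This proves the second formula for this particular~$v'$. By Lemma~\ref{L:Braid},
$\rho T_iM\cong T_{i-1}\rho M$ for $2\le i<N$. Hence, by Lemma~\ref{L:Twist},
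the set of words $v'$ for which the second formula holds is closed under
swapping adjacent letters. So it holds for all~$v'$.
\end{proof}

Let $Q(\blam,\bmu)$ be the right-hand side of the formula in the Main Theorem,
and let $\rho\blam$ be the word obtained by moving the first letter of $\blam$
to the end.

\begin{Corollary}\label{C:Rotation}
Let $s=1,0$ or $-1$ according as the first step of the path of $(\blam,\bmu)$ is
up, flat or down. Then
\[
P(\rho\blam,\rho\bmu)=(z^hq^{-2})^sP(\blam,\bmu)\qquad\text{and}\qquad
Q(\rho\blam,\rho\bmu)=(z^hq^{-2})^sQ(\blam,\bmu).
\]
\end{Corollary}

\begin{proof}
The first equation follows from Theorem~\ref{T:Rotation} because $m-w=h$. For
the second, rotation replaces $c$ with $c+s$, and it permutes the steps without
changing their heights.
\end{proof}

\subsection{An upper bound}\label{S:Bound}
By Corollary~\ref{C:Rotation}, when comparing $P$ and $Q$ we may rotate the path
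so that it starts at a lowest point. So suppose that $c=0$ and $\blam\ne\bmu$.
Let $i$ be the last up step. Then $i<N$, and one of the following holds.
\begin{enumerate}
\item[(A)] Step $i+1$ is flat and $\blam$ has the letters $11$ at $i,i+1$. Then
$\bmu=\bmu^+$ and $Q(\blam,\bmu)=zQ(\blam,\bmu^-)$.
\item[(B)] Step $i+1$ is flat and $\bmu$ has the letters $22$ at $i,i+1$. Then
$\blam=\blam^-$ and $Q(\blam,\bmu)=zQ(\blam^+,\bmu)$.
\item[(C)] Step $i+1$ is down. Then $\blam=\blam^-$, $\bmu=\bmu^+$ and
\[
Q(\blam,\bmu)=qQ(\blam',\bmu')+zQ(\blam,\bmu^-).
\]
\end{enumerate}
In (A) and~(B) the new path is obtained by lowering one flat step. In~(C) the
subsets $J$ which contain~$i$ contribute $qQ(\blam',\bmu')$. The other subsets
contribute $zQ(\blam,\bmu^-)$, because the path of $(\blam,\bmu^-)$ has two flat
steps of height $H_i-1$ in place of the peak. All of the new pairs have $c=0$,
and each has smaller weight, or the same weight and smaller \textbf{area}
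$\sum_jH_j$.

It remains to deal with the case $\blam=\bmu$. For this we compare two
particular pairs of words. Let $v=1^{m-1}2^{w-1}$ and set
\[
\bsig^-=1^{m-1}\,12\,2^{w-1},\quad \bsig^+=1^{m-1}\,21\,2^{w-1},\quad
\btau^-=v\,12,\quad\btau^+=v\,21.
\]
Define
\[
\Theta=\rho\,(T_{N-1}\cdots T_{m+1})(T_1\cdots T_{m-1}).
\]
The $N-2$ twists in brackets fix $S^{\bsig^-}=S^{1v2}$, and they send
$S^{\bsig^+}$ to $S^{2v1}\sh{N-2}[N-2]$. Therefore, by
Theorem~\ref{T:Rotation},
\begin{equation}\label{E:Theta}
\Theta S^{\bsig^-}\cong S^{\btau^+}\sh w[w]\qquad\text{and}\qquad
\Theta S^{\bsig^+}\cong S^{\btau^-}\sh{N+m}[N+m-2].
\end{equation}
So $\Theta$ induces an isomorphism $\E(\bsig^-,\bsig^+)\to\E(\btau^+,\btau^-)$
which raises degrees by $2m-2$, and
$P(\btau^+,\btau^-)=z^{2m-2}q^{-2}P(\bsig^-,\bsig^+)$.

\begin{Proposition}\label{P:Bound}
Over any field, $P(\blam,\bmu)\le Q(\blam,\bmu)$ for all $\blam$ and $\bmu$ in
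the same block.
\end{Proposition}

\begin{proof}
We argue by induction on~$w$. Applying \eqref{E:Valley} to $\btau^\pm$, and then
\eqref{E:Peak} to~$\bsig^\pm$, gives
\begin{equation}\label{E:Loop}
P_w\le P_{w-1}+zP(\btau^+,\btau^-)
   \le P_{w-1}+z^{2m-1}q^{-2}(qP_{w-1}+zP_w).
\end{equation}
On the other hand, $R_w=R_{w-1}+z^{2m-1}q^{-2}(qR_{w-1}+zR_w)$ by definition. As
$m\ge1$ and $P_{w-1}\le R_{w-1}$, induction on the power of $x$ shows that
$P_w\le R_w$. This is the case $\blam=\bmu$. The case $c=0$ now follows by
induction on the area, by comparing (A)--(C) with Lemma~\ref{L:Sequences}. The
general case follows from Corollary~\ref{C:Rotation}.
\end{proof}

The path of $(\blam^+,\blam^-)$ has $c=1$ and $f=N-2$. Hence, by
Proposition~\ref{P:Bound},
\begin{equation}\label{E:Vanishing}
\E(\blam^+,\blam^-)\text{ is zero in degrees less than }h+N-2=2m-2.
\end{equation}

\subsection{Self-extensions}
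In this subsection $K=\C$, and we ignore the grading on modules. We want to show
that $E_i$ maps $\E(\blam^\pm)$ onto $\E(\blam')$. The
bound~\eqref{E:Vanishing} misses this by one degree, and we use a deformation to
bridge the gap.

Identify $\R$ with the degenerate cyclotomic Hecke algebra
using~\cite{BK:iso}. Let $\tilde{\mathscr H}_n$ be the degenerate cyclotomic
Hecke algebra over $\C[[t]]$ with cyclotomic relation
$(L_1-\kappa_1)(L_1-\kappa_2-t)=0$. This algebra and its Specht modules
$\tilde S^\blam$ are free over $\C[[t]]$, and they reduce to $\R$ and $S^\blam$
modulo~$t$. Over $\C((t))$ the algebra is semisimple and the Specht modules are
its simple modules; see~\cite[\S6]{AMR}. The central element $L_1+\dots+L_n$
acts on $\tilde S^\blam$ as the sum of the residues of~$\blam$ plus
$t|\lambda^{(2)}|$.

Taking generalised eigenspaces of $L_n$ modulo~$t$ lifts $E_i$ to a functor
$\tilde E_i$. This functor and its left adjoint are exact, they preserve
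$\C[[t]]$-free modules, and they commute with reduction modulo~$t$. So $T_i$
lifts to a functor~$\tilde T_i$. Over $\C((t))$ the semisimple branching rules
show that $\tilde E_i$ removes $i$-nodes and that, on the Grothendieck group,
$\tilde T_i$ swaps the letters at $i,i+1$, up to sign.

\begin{Lemma}\label{L:Lift}
The isomorphisms between shifts of Specht modules in \eqref{E:Restrict},
Lemma~\ref{L:Twist} and \eqref{E:Theta}, and those given by the equivalences
$E_i$ in Lemma~\ref{L:Scopes}, lift to isomorphisms between the deformed
modules. The class $\epsilon$ lifts to a class $\tilde\epsilon$ with
$t\tilde\epsilon=0$.
\end{Lemma}

\begin{proof}
Each isomorphism has the form $\Psi S^\blam\cong S^\bmu[k]$, where $\Psi$ is a
composite of the functors $E_i$ and~$T_i$. The complex
$\tilde\Psi\tilde S^\blam[-k]$ is bounded, its terms are free of finite rank
over $\C[[t]]$, and its reduction has cohomology only in degree zero. So it is
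quasi-isomorphic to a $\C[[t]]$-free module $L$ with $L/tL\cong S^\bmu$. By the
last paragraph, $L$ and $\tilde S^\bmu$ are isomorphic over $\C((t))$. Hence
there is a map $\tilde S^\bmu\to L$ which is non-zero modulo~$t$. It is an
isomorphism because the endomorphisms of $S^\bmu$ are scalars.

In particular, the natural map
$\tilde S^{\blam^-}\to\tilde T_i\tilde S^{\blam^-}\cong\tilde S^{\blam^+}[1]$
gives a lift $\tilde\epsilon$ of~$\epsilon$. The scalars by which
$L_1+\dots+L_n$ acts on $\tilde S^{\blam^-}$ and $\tilde S^{\blam^+}$ differ
by~$t$, so $t$ kills every extension between these two modules.
\end{proof}

The exact sequence
$0\to\tilde S^\blam\xrightarrow{t}\tilde S^\blam\to S^\blam\to0$ gives a
connecting map
\[
\E(\blam)=\Ext^*_{\tilde{\mathscr H}_n}(\tilde S^\blam,S^\blam)\longrightarrow
\Ext^{*+1}_{\tilde{\mathscr H}_n}(\tilde S^\blam,\tilde S^\blam),
\]
whose image is the set of classes killed by~$t$. Composing it with reduction
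modulo~$t$ defines the \textbf{Bockstein} $\beta\colon\E(\blam)\to\E(\blam)$,
which has degree one. By Lemma~\ref{L:Lift}, the maps between the algebras
$\E(\blam)$ which are induced by the functors in that lemma commute
with~$\beta$, up to sign.

\begin{Theorem}\label{T:Self}
Suppose that $K=\C$ and consider an interval block of weight~$w$.
\begin{enumerate}
\item The algebra homomorphisms $E_i\colon\E(\blam^\pm)\to\E(\blam')$ are
surjective.
\item Each algebra $\E(\blam)$ is generated by its elements of degree at most
$2m-1$, together with their Bocksteins.
\item We have $P_w=R_w$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We argue by induction on~$w$, there being nothing to prove when $w=0$. The block
of $\blam'$ is sent to an interval block by a sequence of equivalences~$E_j$. So
we may assume that (b) holds for $\E(\blam')$, with $m-1$ in place of~$m$.

By Lemma~\ref{L:Sequences}(b) and~\eqref{E:Vanishing}, the image of
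$E_i\colon\E(\blam^+)\to\E(\blam')$ contains all elements of degree at most
$2m-3$. This image is a subalgebra which is stable under~$\beta$, so it is all
of $\E(\blam')$. Next, the map $E_iF_iE_i\to E_i$ is split by the unit, so
$E_iT_i\cong E_i[1]$ by~(F3). Since $T_iS^{\blam^-}\cong S^{\blam^+}[1]$, the
map $E_i\colon\E(\blam^-)\to\E(\blam')$ is also surjective. This proves~(a).

By Lemma~\ref{L:Sequences}(b) there is an exact sequence
\[
\E(\bsig^-)\xrightarrow{\ \epsilon\ }\E(\bsig^-,\bsig^+)
\xrightarrow{\ E_m\ }\E(\bsig')\longrightarrow\E(\bsig^-).
\]
Keeping track of the grading for a moment, the last map sends the identity into
$\Hom(S^{\bsig^-}\sh2,S^{\bsig^-})=0$. So there is a homomorphism
$\theta\in\E(\bsig^-,\bsig^+)$ with $E_m(\theta)=1$. This is a one node
Carter--Payne homomorphism in the sense of~\cite{LM}. By~(a), the map $E_m$ in
this sequence is surjective, and $\E(\bsig^-,\bsig^+)$ is generated by $\theta$
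and $\epsilon$ as a right $\E(\bsig^-)$-module. In particular, both inequalities
in~\eqref{E:Loop} are equalities, which proves~(c).

By Lemmas~\ref{L:Twist} and~\ref{L:Lift}, it is enough to prove~(b) for
$\blam=\btau^+$. By~\eqref{E:Theta}, the right $\E(\btau^+)$-module
$\E(\btau^+,\btau^-)$ is generated by $\Theta(\theta)$ and $\Theta(\epsilon)$.
Write $\epsilon_\btau$ for the class of~\eqref{E:Induce} for~$\btau^\pm$. By
Lemma~\ref{L:Sequences}(b), the kernel of
$E_{N-1}\colon\E(\btau^+)\to\E(\btau')$ is generated, as a right ideal, by
\[
\xi=\epsilon_\btau\circ\Theta(\theta)\qquad\text{and}\qquad
u=\epsilon_\btau\circ\Theta(\epsilon).
\]
These elements have degrees $2m-1$ and~$2m$. By Lemma~\ref{L:Lift}, $u$ is the
reduction of the class
$\tilde\epsilon_\btau\circ\tilde\Theta(\tilde\epsilon)$, which is killed by~$t$.
So $u$ is the Bockstein of an element of degree $2m-1$.

Let $A$ be the subalgebra of $\E(\btau^+)$ generated by the elements in~(b).
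Then $\xi,u\in A$. Moreover, $A$ maps onto $\E(\btau')$ by~(a), because
$\E(\btau')$ is generated in degrees at most $2m-2$. Therefore,
$\E(\btau^+)=A+\xi\E(\btau^+)+u\E(\btau^+)$. Induction on the degree now shows
that $\E(\btau^+)=A$.
\end{proof}

\subsection{Arbitrary pairs of Specht modules}
We keep the assumption that $K=\C$. Fix an interval block of positive weight and
translate the bicharge so that $\charge=(m,w)$. This bicharge remains fixed when
we pass to smaller blocks. Let $\cO$ be the parabolic category~$\cO$ for
$\mathfrak{gl}_{m+w}$ with Levi subalgebra
$\mathfrak{gl}_m\oplus\mathfrak{gl}_w$. For each bipartition $\blam$ whose
residues are all positive there is a parabolic Verma module $M(\blam)$ in~$\cO$.
The coordinates of its shifted highest weight are the positive elements of $B_1$
followed by those of~$B_2$. We need two known results.
\begin{enumerate}
\item[(O1)] There is an exact functor $\pi$ from the block of $M(\blam)$ to the
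block of $S^\blam$ such that $\pi M(\blam)\cong S^\blam$. For $i\ge1$ there are
biadjoint translation functors $e_i$ and $f_i$ on $\cO$ with
$\pi e_i\cong E_i\pi$ and $\pi f_i\cong F_i\pi$. The ungraded forms of
\eqref{E:Restrict} and~\eqref{E:Induce} hold for parabolic Verma modules. See
\cite{BK:SW} and \cite[\S3]{BK:Ariki}.
\item[(O2)] If $\blam$ and $\bmu$ are in the same block and their path has
$c=0$, then
\[
\sum_{k\ge0}\dim\Ext^k_\cO(M(\blam),M(\bmu))=2^{|U|}.
\]
For regular blocks this is Shelton's theorem~\cite{Shelton}, in the form given
by Biagioli~\cite[\S3]{Biagioli}: the Poincar\'e polynomial is a monomial
multiplied by one binomial for each up step. The singular case reduces to the
regular one by the Enright--Shelton equivalences~\cite{ES}; see also~\cite{BS}.
\end{enumerate}
Call an element of $\E(\blam,\bmu)$ an \textbf{$\cO$-class} if it is in the
image of $\Ext^*_\cO(M(\blam),M(\bmu))$ under~$\pi$. Composites of
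$\cO$-classes are $\cO$-classes. By adjunction, the two maps in~\eqref{E:Induce}
are unique up to scalars, so $\epsilon$ is an $\cO$-class by~(O1).

\begin{Theorem}\label{T:Generation}
Suppose that $K=\C$, that $\blam$ and $\bmu$ lie in an interval block with
positive residues, and that their path has $c=0$. Then $\E(\blam,\bmu)$ is
generated by $\cO$-classes as a right $\E(\blam)$-module, and
$P(\blam,\bmu)=Q(\blam,\bmu)$.
\end{Theorem}

\begin{proof}
We argue by induction on the weight and then on the area. If $\blam=\bmu$ then
the identity is an $\cO$-class and Theorem~\ref{T:Self}(c) applies. Otherwise we
are in one of the cases (A)--(C) of~\S\ref{S:Bound}.

In case~(A), $\E(\blam,\bmu)=\epsilon\circ\E(\blam,\bmu^-)$ by
Lemma~\ref{L:Sequences}(a), and both claims follow by induction. In case~(B),
$\E(\blam,\bmu)=\E(\blam^+,\bmu)\circ\epsilon$, and both claims follow by
induction and~\eqref{E:Commute}.

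Now consider case~(C). The proof of Lemma~\ref{L:Sequences}(b) gives an exact
sequence
\begin{multline*}
\Ext^*_\cO(M(\blam),M(\bmu^-))\longrightarrow\Ext^*_\cO(M(\blam),M(\bmu))\\
\xrightarrow{\ e_i\ }\Ext^*_\cO(M(\blam'),M(\bmu')).
\end{multline*}
By~(O2) these spaces have dimensions $2^{|U|-1}$, $2^{|U|}$ and $2^{|U|-1}$, so
$e_i$ is surjective. Hence, by~(O1), the image of
\begin{equation}\label{E:Cap}
E_i\colon\E(\blam,\bmu)\longrightarrow\E(\blam',\bmu')
\end{equation}
contains all of the $\cO$-classes. This image is a right $\E(\blam')$-submodule
by Theorem~\ref{T:Self}(a). The block of $\blam'$ is sent to an interval block
by a sequence of equivalences~$E_j$, and their inverses $F_j$ send $\cO$-classes
to $\cO$-classes. So, by induction, the $\cO$-classes generate
$\E(\blam',\bmu')$. Therefore, \eqref{E:Cap} is surjective. It follows that
\eqref{E:Peak} is an equality, so $P(\blam,\bmu)=Q(\blam,\bmu)$ by induction.

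The same argument shows that the submodule of $\E(\blam,\bmu)$ generated by the
$\cO$-classes maps onto $\E(\blam',\bmu')$. By induction, this submodule also
contains the kernel $\epsilon\circ\E(\blam,\bmu^-)$ of~\eqref{E:Cap}. So it is
all of $\E(\blam,\bmu)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{L:Scopes} and~\eqref{E:Dual}, it is enough to consider interval
blocks with $e=0$ and $\kappa_1\ge\kappa_2$. Write $P_K$ for the series $P$ over
the field~$K$. By Theorem~\ref{T:Generation} and Corollary~\ref{C:Rotation},
$P_\C(\blam,\bmu)=Q(\blam,\bmu)$.

Since $e=0$, the algebra $\R$ and its Specht modules have graded $\Z$-forms
which are free of finite rank~\cite{HM:seminormal,KMR}. Resolve the integral
form of $S^\blam$ by finitely generated free graded modules, and take
homomorphisms into the integral form of~$S^\bmu$. This gives a complex of free
graded abelian groups of finite rank whose tensor product with any field $K$
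computes $P_K(\blam,\bmu)$. The rank of an integer matrix cannot increase on
reduction modulo a prime, so $P_\C\le P_K$. Combining this with
Proposition~\ref{P:Bound},
\[
Q(\blam,\bmu)=P_\C(\blam,\bmu)\le P_K(\blam,\bmu)\le Q(\blam,\bmu).\qedhere
\]
\end{proof}

\subsection{Homomorphisms, growth and torsion}
We end with three consequences of the Main Theorem. In the first two, $e$ and
$K$ are arbitrary and $\blam$ and $\bmu$ belong to the same core block.

\begin{Corollary}
We have $\Hom_{\R}(S^\blam\sh d,S^\bmu)\ne0$ if and only if $f=0$, $hc=0$ and
$d=|U|-2c$. In this case the hom-space is one dimensional.
\end{Corollary}

\begin{proof}
Set $x=0$ in the Main Theorem. Only the subset $J=U$ can contribute.
\end{proof}

Thus non-zero homomorphisms are rare. In contrast, all pairs of Specht modules
have the same asymptotic number of extensions.

\begin{Corollary}
The space $\E(\blam,\bmu)$ is non-zero. Moreover, as $r\to\infty$,
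\[
\sum_{k\le r}\dim\Ext^k(\underline S^\blam,\underline S^\bmu)
\sim\frac{h!}{w!\,(w+h)!}\,r^w .
\]
\end{Corollary}

\begin{proof}
Set $q=1$. The term for $J=\emptyset$ has a pole of order $w$ at $x=1$, and the
other terms have poles of smaller order. Hence $(1-x)^wP(\blam,\bmu)$ tends to
$h!/(w+h)!$ as $x\to1$. All of the other poles are at roots of unity and have
order at most~$w$. The result follows by expanding $P(\blam,\bmu)/(1-x)$ in
partial fractions.
\end{proof}

\begin{Corollary}
Suppose that $e=0$. Then the extension groups between the integral Specht
modules of $\R(\Z)$ are free abelian groups, and within each block their ranks
are given by the Main Theorem.
\end{Corollary}

\begin{proof}
These groups are finitely generated. If one of them had $p$-torsion then, by the
universal coefficient theorem, $P_{\mathbb F_p}$ would be strictly larger
than~$P_\C$.
\end{proof}

\end{document}
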